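\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Critical indefinite Laplacians with non-smooth interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a hypersurface $\Sigma$ divide a bounded domain of $\RR^n$ into two parts $\Omega_\pm$, and let $h=1_{\Omega_-}-1_{\Omega_+}$. The operator $L=-\nabla\cdot h\nabla$ is known to be essentially self-adjoint when $\Sigma$ is infinitely smooth. We show that this property is governed by the third derivative of $\Sigma$. It holds in every dimension if the curvature is Lipschitz or Osgood continuous. On the other hand, in every dimension there are convex interfaces, of class $C^{2,\beta}$ for all $\beta<1$, for which the deficiency indices are infinite. In the plane we find the exact threshold: an Osgood condition on the curvature is needed only in the $L^1$ sense, and corners are allowed. In particular, $L$ is essentially self-adjoint for every curvilinear polygon without cusps. The interfaces in our counterexamples absorb a fixed portion of the energy, however small the loss in the material is.
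\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded open set $\Omega\subset\RR^n$, $n\ge2$, with smooth boundary, and a Lipschitz open set $\Omega_-$ whose closure lies in $\Omega$. We call $\Sigma:=\partial\Omega_-$ the \emph{interface}, put $\Omega_+:=\Omega\setminus\overline{\Omega_-}$, and write $N$ for the unit normal on $\Sigma$ pointing into $\Omega_+$. Let
\[
h:=1_{\Omega_-}-1_{\Omega_+},\qquad
\ell(u,v):=\int_\Omega h\,\overline{\nabla u}\cdot\nabla v\,dx,\quad u,v\in H^1_0(\Omega).
\]
With $u_\pm:=u|_{\Omega_\pm}$, the \emph{critical indefinite Laplacian} is the symmetric operator in $L^2(\Omega)$ given by $Lu=(-\Delta u_-,\Delta u_+)$ on
\[
\dom L=\big\{u\in H^1_0(\Omega):\ u_\pm\in H^2(\Omega_\pm),\ \ \partial_Nu_-+\partial_Nu_+=0\text{ on }\Sigma\big\}.
\]
It has a natural symmetric extension $L_{\rm form}$, defined on those $u\in H^1_0(\Omega)$ for which $\ell(\cdot,u)$ is continuous in the norm of $L^2(\Omega)$. These operators model the contact between an ordinary material and a negative-index one. We ask for which interfaces they have a unique self-adjoint extension.

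If the coefficient in $\Omega_+$ is $-\mu$ with a contrast $\mu\ne1$, then the transmission problem is elliptic, and the operator is self-adjoint for smooth $\Sigma$, see \cite{BDR,CPP,CdV}. The typical obstruction is a corner. It creates an interval of contrasts around $1$ such that, for $\mu\ne1$ inside the interval, self-adjointness fails and energy flows into the vertex \cite{BDR,BCC}.

At $\mu=1$ ellipticity is lost. After the study of a rectangle by Behrndt and Krej\v{c}i\v{r}\'ik \cite{BK}, it was proved by Cacciapuoti, Pankrashkin and Posilicano \cite{CPP} that $L$ is essentially self-adjoint if $\Sigma$ is of class $C^\infty$. Their proof uses the pseudodifferential calculus, and they left non-smooth interfaces open. Later work on the critical operator treats separable geometries \cite{Fa} and the essential spectrum for smooth $\Sigma$ \cite{P26}; see \cite{P19} for a survey. For $n\ge3$, strict convexity gives a priori estimates of another kind \cite{Ola,Ng}. We know of no earlier interface for which $L$ was shown not to be essentially self-adjoint, and of no earlier self-adjointness result for a closed critical interface with corners.

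By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. It is an \emph{Osgood modulus} if
\begin{equation}\label{osg}
\int_0^1\frac{dt}{\omega(t)}=\infty .
\end{equation}
Examples are moduli equal to $t$ or to $t\log(1/t)$ for small $t$. Let $W:=dN$ be the Weingarten map, viewed as a symmetric $n\times n$ matrix that annihilates $N$.

\begin{theorem}[Arbitrary dimension]\label{thm1}
Let $\Sigma$ be of class $C^2$, and let $|W(s)-W(s')|\le C\omega(|s-s'|)$ with an Osgood modulus $\omega$. Then $L$ is essentially self-adjoint. In particular, this holds for all $C^{2,1}$ interfaces.
\end{theorem}

Much more is true in the plane. Call $c\in\Sigma$ a \emph{corner} if, near $c$, the interface consists of two arcs that are $C^3$ up to $c$ and meet at an angle in $(0,2\pi)\setminus\{\pi\}$. If $\Sigma$ is $C^{1,1}$ apart from finitely many corners, then the curvature $\kappa$ of each component is a bounded periodic function of the arc length, defined almost everywhere. Set
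\[
\Delta_t^2\kappa(s):=\kappa(s+t)-2\kappa(s)+\kappa(s-t).
\]

\begin{theorem}[Two dimensions]\label{thm2}
Let $n=2$ and let $\Sigma$ be $C^{1,1}$ apart from finitely many corners. If
\begin{equation}\label{mean}
\int_\Sigma\big|\Delta^2_t\kappa(s)\big|\,ds\le C\omega(t),\qquad t>0,
\end{equation}
with an Osgood modulus $\omega$, then $L$ is essentially self-adjoint.
\end{theorem}

Condition \eqref{mean} holds whenever $\kappa$ has bounded variation. So the theorem covers every interface made of finitely many $C^3$ arcs without cusps, such as polygons, rounded polygons and the stadium. The corner obstruction found for nearby contrasts thus disappears at $\mu=1$. A different obstruction appears in its place.

\begin{theorem}[Loss of self-adjointness]\label{thm3}
Both $L$ and $L_{\rm form}$ have deficiency indices $(\infty,\infty)$ for the following interfaces.
\begin{itemize}
\item[(a)] Let $n=2$ and let $\omega$ be any modulus violating \eqref{osg}. Every smooth connected interface is a $C^2$-limit of such interfaces satisfying $\sup_s|\Delta^2_t\kappa(s)|\le C\omega(t)$.
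\item[(b)] For every $n\ge2$ and $\eps>0$ there is such a configuration in which $\Omega_-$ is convex and $|W(s)-W(s')|\le Ct\log^{2+\eps}(1/t)$ for small $t=|s-s'|$. In particular, $\Sigma\in C^{2,\beta}$ for all $\beta<1$.
\end{itemize}
\end{theorem}

On the H\"older scale the threshold is therefore $C^{2,1}$ in every dimension. In the plane the answer is exact and does not depend on integrability: for any $p\in[1,\infty]$, the bound $\|\Delta_t^2\kappa\|_{L^p}\le C\omega(t)$ forces essential self-adjointness if and only if \eqref{osg} holds. For $n\ge3$ a gap of a logarithmic factor remains between Theorems \ref{thm1} and \ref{thm3}, and we do not treat edges.

Section~\ref{sec2} passes to the interface, following the extension theory used in \cite{CPP} (see \cite{PR} for $C^{1,1}$ boundaries). In Section~\ref{sec3} the difference of the Dirichlet-to-Neumann maps is replaced by an explicit form which is linear in $W$. Here we use reflection together with the Dirichlet principle, an idea taken from Nguyen \cite{Ng}. The three theorems are proved in Section~\ref{sec4}. The first is a commutator estimate in the spirit of Carleman's test for Jacobi matrices \cite{Akh} and of \cite{CET}. In the plane the explicit form is a weighted Hankel form. We exploit its analyticity by a damping device familiar from the F.\ and M.\ Riesz theorem \cite{Koo}, and we treat corners by a regularized version of Kondrat'ev's method \cite{Kon}. The counterexample is modelled on the divergent continued fractions of indeterminate moment problems \cite{Akh}. It contrasts with the theorem of G\'erard and Pushnitski \cite{GP} that the minimal and maximal domains coincide for Hankel operators on the Hardy space with square-integrable symbols.

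These results have a physical meaning. For $\delta>0$ let $T_\delta$ be the operator generated by the lossy form $\ell(u,v)+i\delta\langle\nabla u,\nabla v\rangle$ on $H^1_0(\Omega)$. It generates the contraction semigroup $e^{itT_\delta}$, $t\ge0$, and $T_\delta-z$ is invertible for $\im z\le0$. The power absorbed from a source $f$ is $p_\delta(f)^2$, where
\[
p_\delta(f):=\sqrt\delta\,\big\|\nabla(T_\delta-z)^{-1}f\big\| .
\]

\begin{theorem}[Vanishing loss]\label{thm4}
Let $\delta\to0^+$.
\begin{itemize}
\item[(a)] For the interfaces of Theorems \ref{thm1} and \ref{thm2}, and all $f\in L^2(\Omega)$, $\im z<0$, $t\ge0$, one has $(T_\delta-z)^{-1}f\to(\overline L-z)^{-1}f$, $p_\delta(f)\to0$ and $e^{itT_\delta}f\to e^{it\overline L}f$.
\item[(b)] For the interfaces constructed in Theorem \ref{thm3} and every $t>0$, there is $f\in C_c^\infty(\Omega\setminus\Sigma)$ with $\limsup\|e^{itT_\delta}f\|<\|f\|$. Moreover, for each $z$ with $\im z<0$ there is $f$ with $\liminf p_\delta(f)>0$, and for each real $z$ there is $f$ with $\limsup p_\delta(f)>0$.
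\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec5}. The dichotomy resembles the Osgood threshold for anomalous dissipation of passive scalars \cite{LLT}, with the curvature in the role of the velocity field.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
Scalar products and dualities $\langle\cdot,\cdot\rangle$ are antilinear in the first argument. For $u,v\in\dom L^*$ put
\[
[u,v]:=\langle u,L^*v\rangle-\langle L^*u,v\rangle .
\]
This form vanishes if one argument lies in $\dom\overline L$. The operator $L$ is essentially self-adjoint if and only if $\im\langle v,L^*v\rangle=0$ for all $v\in\dom L^*$. Since $L$ and $L_{\rm form}$ commute with complex conjugation, each has equal deficiency indices. For any modulus, $\omega(t)/t$ is non-increasing.

In Sections \ref{sec2} and \ref{sec3} the interface is of class $C^{1,1}$, so $W\in L^\infty$. Let $\Pi$ be the orthogonal projector in $L^2(\Sigma)$ onto the locally constant functions, and set
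\[
\Lambda:=(-\Delta_\Sigma+\Pi)^{1/2},\qquad \|\phi\|_a:=\|\Lambda^a\phi\|_{L^2(\Sigma)},\qquad \phi_t:=e^{-t\Lambda}\phi .
\]
For $|a|\le2$ this is a norm on the Sobolev space $H^a:=H^a(\Sigma)$. The spectral theorem gives
\begin{equation}\label{sq}
\int_0^\infty t^{2b-1}\|\phi_t\|_a^2\,dt=C_b\|\phi\|^2_{a-b},\qquad b>0 .
\end{equation}

\subsection{The adjoint operator}
We use two facts on $C^{1,1}$ domains \cite[Theorems 1.5.1.2 and 2.2.2.3]{Gr}. The Dirichlet and Neumann traces map $H^2(\Omega_\pm)$ onto $H^{3/2}\times H^{1/2}$, and the Dirichlet Laplacians $\Delta^D_\pm$ have the domains $H^2(\Omega_\pm)\cap H^1_0(\Omega_\pm)$.

Put $A:=(-\Delta^D_-)\oplus\Delta^D_+$ and $\tau u:=\partial_Nu_-+\partial_Nu_+$, and let $\gamma$ be the trace on $\Sigma$. Then $\tau:\dom A\to H^{1/2}$ is onto. For $w\in H^1_0(\Omega)$ and piecewise $H^2$ functions $u\in H^1_0(\Omega)$, Green's formula reads
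\begin{equation}\label{green}
\ell(w,u)=\langle w,-h\Delta u\rangle+\langle\gamma w,\tau u\rangle .
\end{equation}
For $\phi\in H^{1/2}$ let $P\phi\in H^1_0(\Omega)$ be harmonic in $\Omega_\pm$ with trace $\phi$. Define the Hermitian form $\theta(\psi,\phi):=\ell(P\psi,P\phi)$. Then $\ell(w,P\phi)=\theta(\gamma w,\phi)$, and \eqref{green} gives
\begin{equation}\label{PA}
\langle P\phi,Au\rangle=-\langle\phi,\tau u\rangle,\qquad u\in\dom A .
\end{equation}
So $P$ extends to the bounded operator $-(\tau A^{-1})^*:H^{-1/2}\to L^2(\Omega)$, which has closed range. If $\psi\in H^{3/2}$, then $P\psi$ is piecewise $H^2$ and $\theta(\psi,\phi)=\langle\tau P\psi,\phi\rangle$. This extends $\theta$ to $H^{3/2}\times H^{-1/2}$.

\begin{lemma}\label{adj}
For each $v\in\dom L^*$ there are $\phi\in H^{-1/2}$ and $\sigma\in H^{1/2}$ such that $\theta(\psi,\phi)=\langle\psi,\sigma\rangle$ for all $\psi\in H^{3/2}$, and $\im\langle v,L^*v\rangle=\im\langle\phi,\sigma\rangle$.
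\end{lemma}

\begin{proof}
Put $g:=L^*v$, $v_0:=A^{-1}g$ and $\sigma:=-\tau v_0$. As $L=A$ on $\dom A\cap\ker\tau$, the function $v-v_0$ is orthogonal to $\ker(\tau A^{-1})$. Hence $v=v_0+P\phi$ with $\phi\in H^{-1/2}$, and \eqref{PA} gives $\im\langle v,g\rangle=\im\langle\phi,\sigma\rangle$.

Given $\psi\in H^{3/2}$, choose $u_0\in\dom A$ with $\tau u_0=-\tau P\psi$. Then $u:=u_0+P\psi$ lies in $\dom L$ and $Lu=Au_0$. By \eqref{PA},
\[
\langle Lu,v\rangle=\langle u_0,g\rangle+\theta(\psi,\phi),\qquad
\langle u,g\rangle=\langle u_0,g\rangle+\langle\psi,\sigma\rangle ,
\]
and the two left-hand sides are equal.
\end{proof}

\section{A model form on the interface}\label{sec3}

For a bounded field $B$ of symmetric endomorphisms of $T\Sigma$ define
\begin{align*}
b_B(u,v)&:=\int_\Sigma\Big((\tr B)\,\overline{\Lambda u}\,\Lambda v+\overline{\nabla_\Sigma u}\cdot(\tr B-2B)\nabla_\Sigma v\Big)ds,\\
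\theta_B(\psi,\phi)&:=-2\int_0^\infty t\,b_B(\psi_t,\phi_t)\,dt .
\end{align*}
The Cauchy--Schwarz inequality and \eqref{sq} give
\begin{equation}\label{rough}
|\theta_B(\psi,\phi)|\le C_a\|B\|_\infty\|\psi\|_a\|\phi\|_{-a},\qquad |a|<1 .
\end{equation}

\begin{proposition}\label{model}
The form $\theta-\theta_W$ is bounded on $H^{-1/2}\times H^{-1/2}$.
\end{proposition}

\begin{proof}
For small $t_0$, the map $(s,t)\mapsto s+tN(s)$ is bi-Lipschitz from $\Sigma\times(-t_0,t_0)$ onto a neighbourhood of $\Sigma$ in $\Omega$. With $D:=(\nabla_\Sigma,\partial_t)$ one has $\overline{\nabla u}\cdot\nabla v\,dx=\overline{Du}\cdot\mathcal A\,Dv\,ds\,dt$, where
\[
\mathcal A=\det(1+tW)\diag\big((1+tW)^{-2},1\big)=1+t\diag(\tr W-2W,\tr W)+O(t^2).
\]
Fix an even $\chi\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$. For $\phi\in H^{1/2}$ put $E\phi:=\chi(t)\phi_{|t|}(s)$, which belongs to $H^1_0(\Omega)$. For $t\ne0$,
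\[
(\Delta_\Sigma+\partial_t^2)E\phi=\chi\Pi\phi_{|t|}+2\chi'\partial_t\phi_{|t|}+\chi''\phi_{|t|}.
\]
By \eqref{sq}, this function and $t\,DE\phi$ have $L^2$ norms at most $C\|\phi\|_{-1/2}$.

Let $w\in H^1_0(\Omega_\pm)$. Writing $\mathcal A=1+O(t)$ and integrating the main term by parts, we get $|\langle\nabla w,\nabla E\phi\rangle|\le C\|\nabla w\|\,\|\phi\|_{-1/2}$. Take for $w$ the restrictions of $e_\phi:=E\phi-P\phi$ to $\Omega_\pm$. Since $P\phi$ is harmonic there, it follows that $\|\nabla e_\phi\|\le C\|\phi\|_{-1/2}$. Therefore the form
\[
\ell(E\psi,E\phi)-\theta(\psi,\phi)=\ell(e_\psi,e_\phi)
\]
is bounded on $H^{-1/2}\times H^{-1/2}$. Finally, $E\phi$ is even in $t$ and $\mathcal A$ is block diagonal, so
\[
\ell(E\psi,E\phi)=\int_0^{t_0}\!\!\int_\Sigma\overline{DE\psi}\cdot\big(\mathcal A(s,-t)-\mathcal A(s,t)\big)DE\phi\,ds\,dt .
\]
This differs from $\theta_W(\psi,\phi)$ by at most $C\int_0^\infty t^2\|\psi_t\|_1\|\phi_t\|_1dt\le C\|\psi\|_{-1/2}\|\phi\|_{-1/2}$.
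\end{proof}

Now let $n=2$. The components of $\Sigma$ do not interact in $\theta_W$, so we describe one of them and scale its length to $2\pi$. Let $e_k:=e^{iks}$. Then $\Lambda e_k=\lambda_ke_k$ with $\lambda_k=\max(|k|,1)$, and
\[
\theta_W(e_k,e_l)=-4\pi\,\hat\kappa(k-l)\,\frac{\lambda_k\lambda_l-kl}{(\lambda_k+\lambda_l)^2}.
\]
This vanishes for $kl>0$, and the entries with $kl=0$ define a bounded form on $H^{-1/2}$. Let $\varrho$ be a real periodic function with $\varrho''=\kappa-\hat\kappa(0)$, and let $\phi^\pm$ be the parts of $\phi$ with strictly positive and strictly negative frequencies. Then the entries with $kl<0$ are those of
\begin{equation}\label{hankel}
q_\varrho(\psi,\phi):=4\int_0^{2\pi}\varrho\,\Big(\overline{\Lambda\psi^+}\,\Lambda\phi^-+\overline{\Lambda\psi^-}\,\Lambda\phi^+\Big)ds .
\end{equation}
Thus $\theta-q_\varrho$ is bounded on $H^{-1/2}$ as well. A bounded Hermitian form on $H^{-1/2}$ changes $\sigma$ in Lemma \ref{adj} without changing $\im\langle\phi,\sigma\rangle$. We obtain the following criterion.

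\begin{corollary}\label{crit}
Let $\theta'$ be $\theta_W$ or, for $n=2$, the direct sum of the forms $q_\varrho$. Suppose that $\langle\phi,\sigma\rangle$ is real whenever $\phi\in H^{-1/2}$ and $\sigma\in H^{1/2}$ satisfy
\begin{equation}\label{eqn}
\theta'(\psi,\phi)=\langle\psi,\sigma\rangle\quad\text{for all }\psi\in H^{3/2}.
\end{equation}
Then $L$ is essentially self-adjoint.
\end{corollary}

\section{Proofs of main results}\label{sec4}

\subsection{Arbitrary dimension}
We write $\|B\|_{\rm Lip}$ for the sum of the supremum norm and the Lipschitz constant.

\begin{lemma}\label{comm}
If $B$ is Lipschitz and $\psi\in H^{3/2}$, then $|\im\theta_B(\psi,\Lambda^2\psi)|\le C\|B\|_{\rm Lip}\|\psi\|^2_{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{sq}, $\int_0^\infty t\|\psi_t\|_1\|\psi_t\|_2\,dt\le C\|\psi\|_{1/2}^2$. So it suffices to show that, for $u=\psi_t$,
\[
|\im b_B(u,\Lambda^2u)|\le C\|B\|_{\rm Lip}\|u\|_1\|u\|_2 .
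\]
The first term of $b_B$ is $\int(\tr B)\,\overline v\,\Lambda^2v$ with $v=\Lambda u$. One integration by parts leaves the real term $\int(\tr B)|\nabla_\Sigma v|^2$ and an error of the required size.

The second term is $\int\overline{\operatorname{div}(M\nabla_\Sigma u)}\,\Delta_\Sigma u$ with $M=\tr B-2B$. In local coordinates it is, up to such errors, a finite sum of integrals $\int c\,\partial_i\partial_j\overline u\,\partial_k\partial_lu$. Here $c$ is real and compactly supported, and $\|c\|_{\rm Lip}\le C\|B\|_{\rm Lip}$. Integrations by parts exchange $i$ with $k$ and then $j$ with $l$, at the cost of $C\|c\|_{\rm Lip}\|u\|_1\|u\|_2$. This turns the integral into its complex conjugate.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
For $0<\eps<1$ there is a field $W_\eps$ with
\[
\|W-W_\eps\|_\infty\le C\omega(\eps),\qquad \|W_\eps\|_{\rm Lip}\le C\omega(\eps)/\eps .
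\]
To obtain it, replace each entry $f$ of $W$ by $\inf_{s'}\big(f(s')+C\eps^{-1}\omega(\eps)|s-s'|\big)$, and compress the resulting matrix to $T_s\Sigma$.

Let $\phi,\sigma$ satisfy \eqref{eqn} with $\theta'=\theta_W$, and put $\phi^\eps:=(1+\eps^2\Lambda^2)^{-1}\phi\in H^{3/2}$. Since $\phi=\phi^\eps+\eps^2\Lambda^2\phi^\eps$,
\[
\im\langle\phi^\eps,\sigma\rangle=\eps^2\im\theta_W(\phi^\eps,\Lambda^2\phi^\eps).
\]
Apply Lemma \ref{comm} to $W_\eps$, and \eqref{rough} with $a=3/4$ to $W-W_\eps$. This gives
\[
\frac{|\im\langle\phi^\eps,\sigma\rangle|}{\omega(\eps)}\le C\sum_{a\in\{1/2,\,3/4,\,5/4\}}\eps^{2a}\|\phi^\eps\|_a^2 .
\]
For $-\frac12<a<\frac32$ the spectral theorem yields $\int_0^\infty\eps^{2a}\|\phi^\eps\|_a^2\,d\eps=C_a\|\phi\|^2_{-1/2}$. So the left-hand side is integrable over $(0,1)$. Its numerator tends to $|\im\langle\phi,\sigma\rangle|$ as $\eps\to0$, and by \eqref{osg} this limit is zero. Corollary \ref{crit} completes the proof.
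\end{proof}

\subsection{Two dimensions}

\begin{proof}[\bf Proof of Theorem~\ref{thm2} without corners]
We verify the criterion of Corollary \ref{crit} for the form \eqref{hankel}. Let $\cB$ be the space of holomorphic functions $F(s+it)=\sum_{k\ge1}c_ke^{ik(s+it)}$, $t>0$, with
\[
\|F\|_\cB^2:=\int_0^\infty\!\!\int_0^{2\pi}t^2|F|^2\,ds\,dt=\frac\pi2\sum_{k\ge1}\frac{|c_k|^2}{k^3}<\infty .
\]
Let $\phi,\sigma$ satisfy \eqref{eqn}. Then $F_1:=\Lambda\phi^+$ and $F_2:=\overline{\Lambda\phi^-}$ belong to $\cB$, and
\[
l_1(\Phi):=\frac14\int\Phi\,\Lambda^{-1}\sigma\,ds,\qquad l_2(\Phi):=\frac14\int\Phi\,\Lambda^{-1}\overline\sigma\,ds
\]
are bounded functionals on $\cB$. Testing \eqref{eqn} with $1$, $\Lambda^{-1}\overline\Phi$ and $\Lambda^{-1}\Phi$ shows that $\sigma$ has mean zero, and that $l_i(\Phi)=\int\varrho F_i\Phi\,ds$ for trigonometric polynomials $\Phi\in\cB$. Since $\langle\phi,\sigma\rangle=4l_1(F_2)+4\overline{l_2(F_1)}$, it suffices to prove that
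\begin{equation}\label{goal}
l_1(F_2)=l_2(F_1).
\end{equation}

\emph{Step 1: a dyadic formula.} Put $t_j:=2^{-j}$, $j\ge0$. Choose an even $\varphi\in C_c^\infty(\RR\setminus\{0\})$ with $\sum_{j\ge0}\varphi(t_jm)=1$ for all integers $m\ne0$, and define
\[
\hat\nu_j(m):=-\varphi(t_jm)(t_jm)^{-2}e^{2t_j|m|}\hat\kappa(m).
\]
Then $\nu_j(s)=\frac12\int_\RR K(y)\Delta^2_{t_jy}\kappa(s)\,dy$, where $K$ is a fixed even Schwartz function with integral zero. As $\omega(t|y|)\le(1+|y|)\omega(t)$, condition \eqref{mean} gives
\[
\|\nu_j\|_{L^1}\le C\omega(t_j),\qquad\|\nu_j\|_\infty\le C .
\]
Denote by $\nu_j(s+it)$ the Poisson extension of $\nu_j$. We may take $\varrho=\sum_jt_j^2\,\nu_j(\cdot+2it_j)$, and the series converges in $H^{3/2}$. Hence
\begin{equation}\label{dyad}
l_i(\Phi)=\sum_{j\ge0}t_j^2\int_0^{2\pi}(\nu_jF_i\Phi)(s+it_j)\,ds .
\end{equation}
The numbers $e_j:=t_j^{3/2}\sum_{i=1,2}\|F_i(\cdot+it_j)\|_{L^2}$ are square summable. Using Fej\'er means and dominated convergence, we extend \eqref{dyad} to all bounded $\Phi\in\cB$.

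\emph{Step 2: damping.} Fix $k\ge0$ and $\lambda>0$. The function
\[
\nu:=\sum_j2^{-|j-k|/4}\,|\nu_j|/\omega(t_j)
\]
is bounded in $L^1$ uniformly in $k$. Let $H:=\hat\nu(0)+2\sum_{m\ge1}\hat\nu(m)e^{im(s+it)}$, whose real part is the Poisson extension of $\nu$. Put $O:=(1+H/\lambda)^{-1}$. This function is holomorphic, $|O|\le1$, and $|O|\re H\le\lambda$. Therefore
\begin{equation}\label{damp}
|O\nu_j|\le\lambda\,2^{|j-k|/4}\omega(t_j)\qquad\text{for }t>0 .
\end{equation}
Also $|H|\le C(1+1/t)$. So $O\to1$ locally uniformly as $\lambda\to\infty$, uniformly in $k$.

\emph{Step 3: the flux.} Put $F_i^k:=F_i(\cdot+it_k)$. By \eqref{dyad},
\[
l_1(OF_2^k)-l_2(OF_1^k)=\sum_jt_j^2\int_0^{2\pi}\big(O\nu_j\,(F_1F_2^k-F_2F_1^k)\big)(s+it_j)\,ds .
\]
If $j\ge k$, then $\omega(t_j)\le\omega(t_k)$, and the $L^1$ norm of $F_1F_2^k-F_2F_1^k$ at height $t_j$ is at most $2(t_jt_k)^{-3/2}e_je_k$. If $j<k$, then $\omega(t_j)\le t_j\omega(t_k)/t_k$. In this case we write
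\[
F_1F_2^k-F_2F_1^k=F_1(F_2^k-F_2)-F_2(F_1^k-F_1)
\]
and use $\|(F_i^k-F_i)(\cdot+it_j)\|_{L^2}\le(t_k/t_j)\|F_i(\cdot+it_{j+1})\|_{L^2}$. The same $L^1$ norm is then at most $C2^{j-k}t_j^{-3}e_{j+1}^2$. Together with \eqref{damp} this gives
\[
\big|l_1(OF_2^k)-l_2(OF_1^k)\big|\le C\lambda\,\frac{\omega(t_k)}{t_k}\,E_k,\qquad E_k:=\sum_j2^{-|j-k|/4}e_j^2 .
\]
We have $\sum E_k<\infty$, while $\sum t_k/\omega(t_k)=\infty$ by \eqref{osg}. So $E_k\omega(t_k)/t_k\to0$ along a subsequence. Along it, let $\lambda=\lambda_k\to\infty$ so slowly that the right-hand side still tends to $0$. By dominated convergence $OF_i^k\to F_i$ in $\cB$, and \eqref{goal} follows.
\end{proof}

\begin{lemma}\label{corner}
Let $c$ be a corner and $v\in\dom L^*$. There is $v_c\in\dom\overline L$ that equals $v$ near $c$ and vanishes outside any prescribed neighbourhood of $c$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the angle of $\Omega_-$ at $c$. We compare with the straight model in the plane of $\zeta=re^{i\vartheta}$, where $h=1$ for $0<\vartheta<\alpha$ and $h=-1$ elsewhere. Let $\sd$ be the distance to the two rays $\vartheta_1=0$ and $\vartheta_2=\alpha$.

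In either geometry, call $u$ \emph{admissible} if it is compactly supported, belongs to $H^1$, is piecewise $H^2$ and satisfies $\tau u=0$. Call $v$ a \emph{weak solution} in an open set $U$ if $v$ and $\Delta v$, computed off the interface, are in $L^2(U)$, and $\int hv\Delta u=\int hu\Delta v$ for all admissible $u$ supported in $U$. Elements of $\dom L^*$ are weak solutions. Admissibility is preserved under multiplication by $C^2$ functions with zero normal derivative on the interface. So in the model, being a weak solution is a local property.

\emph{Step 1: straightening.} After a rigid motion, the two arcs are given by $e^{i\vartheta_j}\big(r+\frac i2\kappa_jr^2+O(r^3)\big)$. Since $\sin\alpha\ne0$, there is $b\in\CC$ with $2\im(be^{i\vartheta_j})=\kappa_j$ for $j=1,2$. Put $Z(\zeta):=\zeta+b\zeta^2$. After the substitution $r\mapsto r+\re(be^{i\vartheta_j})r^2$, the arcs become $Z(re^{i\vartheta_j})+g_j(r)$, where $g_j\in C^3$ and $g_j(0)=g_j'(0)=g_j''(0)=0$. Extend $g_j$ by zero to $r<0$.

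Choose $K\in C_c^\infty(\RR)$ with $\int y^mK(y)\,dy=i^m$ for $m=0,1,2$, and set
\[
\tilde g_j(x+it):=\int g_j(x+ty)K(y)\,dy .
\]
Taylor's formula gives $\bar\partial\tilde g_j=O(t^2)$, $\nabla\bar\partial\tilde g_j=O(t)$ and $\nabla^m\tilde g_j=O(r^{3-m})$ for $m\le2$. Let $\chi_j(\vartheta)$ be cutoffs equal to $1$ near $\vartheta_j$, with small supports. Then
\[
\Psi(\zeta):=Z(\zeta)+\sum_j\chi_j(\vartheta)\,\tilde g_j(e^{-i\vartheta_j}\zeta)
\]
is a $C^2$ diffeomorphism near $0$ that maps the model onto the corner. It satisfies $\bar\partial\Psi=O(\sd^2)$ and $\nabla\bar\partial\Psi=O(\sd)$. Being conformal on the rays, $\Psi$ preserves admissibility. Moreover,
\[
(\det D\Psi)\,(\Delta u)\circ\Psi=(\Delta+\mathcal E)(u\circ\Psi),\qquad\mathcal E=\nabla\cdot B\nabla,
\]
where $B$ is symmetric, $B=O(\sd^2)$ and $\nabla B=O(\sd)$.

Interior elliptic estimates on Whitney discs bound $\|\sd\nabla u\|+\|\sd^2\nabla^2u\|$, locally, by $C(\|u\|+\|\Delta u\|)$. So $\mathcal E$ is bounded from the graph norm to $L^2$. Also, if $u$ is admissible and $v,\,\sd\nabla v,\,\mathcal Ev\in L^2$, then $\int hv\,\mathcal Eu=\int hu\,\mathcal Ev$. Indeed, a cutoff at $\sd\sim\eps$ produces an error at most $C\int_{\sd<\eps}\sd\,(|v||\nabla u|+|u||\nabla v|)$, which tends to $0$. Thus $\Psi$ preserves weak solutions and convergence in the graph norm, and it suffices to treat the model.

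\emph{Step 2: cutting off.} Near the ray $\vartheta=\vartheta_j$ use the conformal coordinate $x+it=\log\zeta-i\vartheta_j$. Let $\chi(x)$ be a radial cutoff with small support, equal to $1$ near the vertex. Let $Q=I\times(-t_0,t_0)$ be a thin rectangle with $\supp\chi'\subset I$. Split $v=v_{\rm e}+v_{\rm o}$ in $Q$ into its even and odd parts in $t$.

For every $u\in C_c^\infty(Q)$ the function $u(x,|t|)$ is admissible. Testing with it shows that $1_{t>0}v_{\rm o}$ has its Laplacian in $L^2(Q)$, so it lies in $H^2_{\rm loc}(Q)$. Hence $v_{\rm o}$ is locally piecewise $H^2$, with zero Cauchy data on $t=0$. Conversely, every even function which is in $L^2$ together with its Laplacian on $t>0$ is a weak solution. This is because the odd part of an admissible function is in $H_0^2$ of the half-rectangle.

On the upper half-rectangle write $v_{\rm e}=v'+f_1+\overline{f_2}$, with $v'\in H^2$ and $f_1,f_2\in L^2$ holomorphic. For this, subtract a Newton potential and use Friedrichs' theorem \cite{Fr} that, on a rectangle, the conjugate of a square-integrable harmonic function is square integrable. Put $m:=\psi(t)\big(it\chi'-\frac12t^2\chi''\big)$, where $\psi\in C_c^\infty(-t_0,t_0)$ equals $1$ near $0$. Near $t=0$ we have $\bar\partial(\chi+m)=-\frac14t^2\chi'''$ and $tf_i'\in L^2_{\rm loc}$. Hence $\Delta\big((\chi+m)f_i\big)$ is locally square integrable up to $t=0$.

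Now add to $\chi v$, for each of the two rays, the even function $(mf_1+\overline{mf_2})(x,|t|)$. The result is a compactly supported weak solution $v_c$ that equals $v$ near the vertex.

\emph{Step 3: averaging over dilations.} Put
\[
v^\eps(\zeta):=(4\pi\eps)^{-1/2}\int_\RR e^{-y^2/4\eps}\,v_c(e^y\zeta)\,dy .
\]
This is a weak solution, and $v^\eps\to v_c$, $\Delta v^\eps\to\Delta v_c$ in $L^2$. We claim that $v^\eps$ is locally admissible. Consider the Mellin transforms
\[
V(\lambda):=\int_0^\infty r^{-\lambda-1}v_c\,dr,\qquad G(\lambda):=\int_0^\infty r^{1-\lambda}\Delta v_c\,dr ,
\]
with values in $L^2(d\vartheta)$. The first is holomorphic for $\re\lambda<-1$. The second is holomorphic for $\re\lambda<1$, and square integrable on vertical lines up to and including $\re\lambda=1$. Testing with $r^{-\lambda}y(\vartheta)$ for $\re\lambda<-1$ gives
\[
V''+\lambda^2V=G,\qquad V\text{ and }hV'\text{ continuous and $2\pi$-periodic}.
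\]
For the homogeneous equation, the monodromy of $(V,hV'/\lambda)$ is the rotation by the angle $\lambda\alpha-\lambda(2\pi-\alpha)$. So the characteristic determinant is $4\sin^2\big(\lambda(\pi-\alpha)\big)$. The solution operator $R(\lambda)$, from $L^2$ to piecewise $H^2$, is therefore meromorphic, and it grows at most exponentially in vertical strips for $|\im\lambda|\ge1$. Since $0<|\pi-\alpha|<\pi$, its only pole in a strip $|\re\lambda|\le1+\eta$, with $\eta>0$ small, is $\lambda=0$.

The Mellin transform of $v^\eps$ is $e^{\eps\lambda^2}R(\lambda)G(\lambda)$. The Gaussian factor allows us to shift the inversion contour from $\re\lambda=-1-\eta$ to $\re\lambda=1$. We obtain
\[
v^\eps=u+\sum_{k=0}^My_k(\vartheta)\log^kr ,
\]
where $r^{-2}u$, $r^{-1}\nabla u$ and $\nabla^2u$ are piecewise in $L^2$. Both summands satisfy the transmission conditions, and the second is harmonic in each sector.

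Note that $\int_0^{2\pi}h\,d\vartheta\ne0$. The leading coefficients $y_M$ and $y_{M-1}$ are piecewise linear with $hy'$ constant, so periodicity makes them constant. If $M\ge2$, multiplying $y_{M-2}''=-M(M-1)y_M$ by $h$ and integrating gives $y_M=0$. So the sum is $c_0+c_1\log r$. Testing with a radial cutoff equal to $1$ near $0$ gives $c_1\int h\,d\vartheta=0$. This proves the claim.

Finally let $\chi_1$ be a radial cutoff equal to $1$ near a disc centred at $0$ that contains $\supp v_c$. Then $\chi_1v^\eps$ is admissible. On $\supp\nabla\chi_1$, only the tails of the Gaussian contribute to $v^\eps$ and $\partial_rv^\eps$, so both tend to $0$ in $L^2$ there. Hence $\chi_1v^\eps\to v_c$ in the graph norm.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem~\ref{thm2}]
Let $v\in\dom L^*$ and put $v_0:=v-\sum_cv_c$, the sum being over the corners. Then $[v,v]=[v_0,v_0]$, and $v_0$ vanishes near all corners. Round off the corners well inside the set where $v_0$ vanishes. We get a $C^{1,1}$ interface that still satisfies \eqref{mean}, because each junction adds only $O(t)$ to the integral. Denote its operator by $\tilde L$.

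Let $\eta$ be equal to $1$ near $\supp v_0$, zero near the modified parts, and radial in the charts $\Psi$. Then $\eta u\in\dom L$ for all $u\in\dom\tilde L$. Consequently $v_0\in\dom\tilde L^*$ and $\tilde L^*v_0=L^*v_0$. By the case without corners, $[v_0,v_0]=0$.
\end{proof}

\subsection{Loss of self-adjointness}
Let $\cV$ be the set of $v\in L^2(\Omega)$ for which there are $v_\delta\in H^1_0(\Omega)$ and $g_\delta,g\in L^2(\Omega)$ such that $v_\delta\to v$ and $g_\delta\to g$ in $L^2$ as $\delta\to0^+$, and
\begin{equation}\label{casc}
\sqrt\delta\,\|\nabla v_\delta\|\le C,\qquad
\big|\ell(w,v_\delta)-\langle w,g_\delta\rangle\big|\le C\sqrt\delta\,\|\nabla w\|\quad\text{for all }w\in H^1_0(\Omega).
\end{equation}
This is a linear space, invariant under conjugation. Taking $w\in\dom L_{\rm form}$ shows that $\cV\subset\dom L_{\rm form}^*\subset\dom L^*$ and $L^*v=g$. We shall find $v^m,\tilde v^m\in\cV$, $m\in\ZZ$, and $c\ne0$ with
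\begin{equation}\label{pair}
\big[\overline{\tilde v^{m'}},v^m\big]=\begin{cases}c,&m+m'=0,\\0,&\text{otherwise.}\end{cases}
\end{equation}
The $v^m$ are then linearly independent modulo the domain of $\overline{L_{\rm form}}$, so the deficiency indices of both operators are infinite. The construction rests on the following lemma, proved in Appendix~\ref{app}. We identify functions of $s$ with functions of $\zeta=e^{is}$.

\begin{lemma}\label{poly}
Let $0<a_J\le a_{J+1}\le2a_J$ for $J\ge0$, and let $\sum1/a_J<\infty$. Put $d_J:=4^J$ and $K_J:=(d_J^3/a_J)^{1/2}$. There are polynomials $F_J(\zeta)$, $G_J(\zeta)$, with $G_0=0$, such that:
\begin{itemize}
\item[(i)] $F_JG_{J+1}-F_{J+1}G_J=(-1)^J$;
\item[(ii)] $F_0$ is constant and $\deg F_J=d_J$ for $J\ge1$; each $F_J$ has no zeros in $|\zeta|\ge1$, and $\frac12K_J\le|F_J|\le2K_J$ on $|\zeta|=1$;
\item[(iii)] $\|F_J\|^2_{-1/2}\le CK_J^2/d_J$, and both $(F_{2J})$ and $(F_{2J+1})$ converge in $H^{-3/2}$.
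\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm3}]
\emph{Step 1: the curve.} The numbers $d_j\omega(1/d_j)$ are non-decreasing. Their reciprocals are summable, since \eqref{osg} fails. Hence
\[
a_J:=\min_{0\le j\le J}2^{J-j}d_j\omega(1/d_j)
\]
satisfies the assumptions of Lemma \ref{poly}, and $a_J/d_J\le\omega(1/d_J)$. Define
\[
\rho_J:=\frac{(-1)^J}{F_JF_{J+1}},\qquad\rho:=\sum_{J\ge0}\rho_J,\qquad\varrho:=\rho+\overline\rho .
\]
By (ii), $\rho$ has only negative frequencies. By (ii) and Bernstein's inequality,
\begin{equation}\label{bern}
\|\partial_s^k\rho_J\|_\infty\le C_k\,d_J^k/K_J^2=C_k\,a_Jd_J^{k-3}.
\end{equation}
So $\rho\in C^2$. For $t\le1$ let $J_0$ be the first index with $d_{J_0}t\ge1$. Summing geometric series on both sides of $J_0$, we get
\[
\|\Delta_t^2\varrho''\|_\infty\le C\sum_J\frac{a_J}{d_J}\min(1,d_J^2t^2)\le C\frac{a_{J_0}}{d_{J_0}}\le C\omega(t).
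\]

Scale the given smooth curve to length $2\pi$, orient it positively, and let $\vartheta_0(s)$ be its tangent angle. Put
\[
\vartheta:=\vartheta_0+\eta\varrho'+c_1\cos\vartheta_0+c_2\sin\vartheta_0 .
\]
The curve with tangent angle $\vartheta$ closes if $\int_0^{2\pi}e^{i\vartheta}ds=0$. At $\eta=c_1=c_2=0$, the derivative of this integral in $(c_1,c_2)$ is $i$ times the Gram matrix of $\cos\vartheta_0$ and $\sin\vartheta_0$, which is invertible. So for small $\eta>0$ the curve closes for some $c_1,c_2=O(\eta)$. We obtain a simple curve $\Sigma$, which tends to the given one in $C^2$ as $\eta\to0$. Its curvature is $\eta\varrho''$ plus a smooth function.

For a smooth symbol, the form \eqref{hankel} has a rapidly decreasing matrix. By Section~\ref{sec3} we therefore have
\begin{equation}\label{split}
\theta(\psi,\phi)=\eta\,q_\varrho(\psi,\phi)+\langle\psi,S\phi\rangle ,
\end{equation}
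where $S:H^{-1/2}\to H^{1/2}$ is bounded, symmetric and commutes with conjugation.

\emph{Step 2: approximate solutions on $\Sigma$.} By (i), $G_J/F_J=\sum_{j<J}\rho_j$. So
\[
R_J:=\rho F_J-G_J=F_J\sum_{j\ge J}\rho_j .
\]
From \eqref{bern} we get $\|R_J\|_\infty\le C/K_J$ and $\|\partial_sR_J\|_\infty\le Cd_J/K_J$. Put $\delta_J:=d_J/K_J^2$, so that $\frac1{16}\le\delta_{J+1}/\delta_J\le\frac18$. By interpolation and (iii),
\begin{equation}\label{size}
\|R_J\|_{1/2}\le C\delta_J^{1/2},\qquad\|F_J\|_{-1/2}\le C\delta_J^{-1/2}.
\end{equation}
Fix $m\in\ZZ$ and set
\[
X_J:=(\zeta^mF_J)^+,\qquad r_J:=\zeta^mF_J-X_J,\qquad Y_J:=(\zeta^mG_J-\rho\,r_J)^- .
\]
Since $\overline\rho X_J$ has only positive frequencies,
\begin{equation}\label{XY}
(\varrho X_J)^-=Y_J+(\zeta^mR_J)^- .
\end{equation}
Let $J\to\infty$ with fixed parity. Then $X_J$ converges in $H^{-3/2}$. Each Fourier coefficient of $F_J$, and of $G_J=\rho F_J-R_J$, converges. As $r_J$ and $(\zeta^mG_J)^-$ have only frequencies in $[m,0]$, the sequence $Y_J$ converges in $H^2$. Therefore
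\[
\phi_J:=\Lambda^{-1}X_J\to\phi\ \text{ in }H^{-1/2},\qquad
\sigma_J:=4\eta\Lambda Y_J+S\phi_J\to\sigma\ \text{ in }H^{1/2}.
\]
By \eqref{hankel} and \eqref{split}--\eqref{XY},
\begin{equation}\label{bdry}
\|\phi_J\|_{1/2}\le C\delta_J^{-1/2},\qquad
\big|\theta(\psi,\phi_J)-\langle\psi,\sigma_J\rangle\big|\le C\delta_J^{1/2}\|\psi\|_{1/2}.
\end{equation}

\emph{Step 3: elements of $\cV$.} Let $\mathcal R:H^{1/2}\to\dom A$ be a bounded right inverse of $\tau$. Put $v_J:=P\phi_J-\mathcal R\sigma_J$ and $g_J:=-A\mathcal R\sigma_J$. Both converge in $L^2(\Omega)$, and by \eqref{green}
\[
\ell(w,v_J)-\langle w,g_J\rangle=\theta(\gamma w,\phi_J)-\langle\gamma w,\sigma_J\rangle .
\]
For small $\delta$ choose $J$ of the given parity with $\delta_{J+2}<\delta\le\delta_J$. Then \eqref{bdry} gives \eqref{casc}. Denote the limit of $v_J$ by $v^m$ for even $J$, and by $\tilde v^m$ for odd $J$.

To check \eqref{pair}, mark with a tilde the objects built with $m'$ in place of $m$, and let $J$ be even. By \eqref{PA} and the symmetry of $A$ and $S$,
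\[
\big[\overline{\tilde v^{m'}},v^m\big]=\lim\int\big(\tilde\phi_{J+1}\sigma_J-\tilde\sigma_{J+1}\phi_J\big)ds
=4\eta\lim\int\big(\tilde X_{J+1}Y_J-X_J\tilde Y_{J+1}\big)ds .
\]
Evaluate $\int\varrho X_J\tilde X_{J+1}\,ds$ in two ways by \eqref{XY}. This shows that the last integral equals
\[
\int\big(X_J\zeta^{m'}R_{J+1}-\tilde X_{J+1}\zeta^mR_J\big)ds
=\int\zeta^{m+m'}\big(F_JR_{J+1}-F_{J+1}R_J\big)ds+o(1),
\]
because $r_J$ and $\tilde r_{J+1}$ are bounded and $R_J\to0$ uniformly. By (i), $F_JR_{J+1}-F_{J+1}R_J=-1$. So \eqref{pair} holds with $c=-8\pi\eta$, and (a) is proved.

\emph{Step 4: part} (b). Apply the above to the unit circle in the disc $B_2$ of radius $2$, with $\omega(t)=t\log^{1+\eps}(1/t)$ for small $t$. For small $\eta$ the curve bounds a convex set $U$ with $0\in U\subset B_{3/2}$. Here $a_J\le C(J+1)^{1+\eps}$, and \eqref{bern} gives, for small $t$,
\[
|\kappa(s+t)-\kappa(s)|\le C\sum_Ja_J\min(t,1/d_J)\le Ct\log^{2+\eps}(1/t).
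\]
This settles $n=2$.

For $n\ge3$ use coordinates $(x,y)\in\RR^2\times\RR^{n-2}$. Let $\mathfrak m$ be the Minkowski functional of $U$; away from $0$ it is as regular as $\partial U$. Take a smooth convex $f\ge0$ on $[0,\infty)$ with $f=0$ on $[0,\frac12]$ and $f(1)=1$. Set
\[
\Omega_-:=\big\{f(\mathfrak m(x))+f(|y|)<1\big\},\qquad\Omega:=\big\{f(|x|/2)+f(|y|/2)<1\big\}.
\]
Then $\Omega_-$ is convex and has the stated regularity, $\Omega$ is smooth, and $\overline{\Omega_-}\subset\Omega$. In the slab $|y|<\frac12$ these sets are cylinders over $U$ and $B_2$.

Fix a real $\chi\in C_c^\infty(\{|y|<\frac12\})$ of norm $1$ in $L^2$. If $(v_\delta,g_\delta)$ satisfies \eqref{casc} in the plane, then Fubini's theorem shows that
\[
\big(v_\delta(x)\chi(y),\ g_\delta(x)\chi(y)-h(x)v_\delta(x)\Delta\chi(y)\big)
\]
satisfies \eqref{casc} in $\Omega$. The terms with $\Delta\chi$ cancel in $[\cdot,\cdot]$, so \eqref{pair} persists.
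\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{sec5}

Taking the imaginary part of the equation tested against its solution gives, for $\im z<0$,
\begin{equation}\label{unif}
\|(T_\delta-z)^{-1}f\|\le\|f\|/|\im z|,\qquad p_\delta(f)^2\le\|f\|^2/|\im z| .
\end{equation}

(a) Let $f=(L-z)u$ with $u\in\dom L$, and put $e:=(T_\delta-z)^{-1}f-u$. Then
\[
\ell(e,e)+i\delta\|\nabla e\|^2-z\|e\|^2=-i\delta\langle\nabla e,\nabla u\rangle .
\]
The imaginary part gives $\|\nabla e\|\le\|\nabla u\|$ and $|\im z|\,\|e\|^2\le\delta\|\nabla u\|^2$. So the first two assertions hold for such $f$. These $f$ are dense by essential self-adjointness, and \eqref{unif} extends the assertions to all $f$. The convergence of the semigroups follows from the Trotter--Kato theorem \cite[Theorem IX.2.16]{Kato}.

(b) By \eqref{pair} and polarization there is $v\in\cV$ with $\im\langle v,g\rangle\ne0$, where $g=L^*v$. Replacing $v$ by $\overline v$ if necessary, we assume $\im\langle v,g\rangle>0$. Take $v_\delta,g_\delta$ as in \eqref{casc}, let $\im z\le0$, and put
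\[
f_\delta:=g_\delta-zv_\delta,\qquad u:=(T_\delta-z)^{-1}f_\delta,\qquad e:=u-v_\delta .
\]
With $r_\delta(w):=\ell(w,v_\delta)-\langle w,g_\delta\rangle$ we have
\[
\ell(e,e)-z\|e\|^2=-i\delta\langle\nabla e,\nabla u\rangle-r_\delta(u)+r_\delta(v_\delta).
\]
The left-hand side has non-negative imaginary part, and $\im r_\delta(v_\delta)=-\im\langle v_\delta,g_\delta\rangle$. Hence, by \eqref{casc},
\[
\im\langle v_\delta,g_\delta\rangle\le\delta\|\nabla v_\delta\|\,\|\nabla u\|+|r_\delta(u)|\le C\,p_\delta(f_\delta).
\]
So $\liminf p_\delta(f_\delta)\ge c_0>0$, with $c_0$ independent of $z$. Note that $f_\delta\to f:=g-zv$.

If $\im z<0$, then \eqref{unif} gives $\liminf p_\delta(f)\ge c_0$. Let $z$ be real, and suppose that $p_\delta$ tends to $0$ on every vector. Along any sequence $\delta\to0$ these seminorms are then uniformly bounded, by the Banach--Steinhaus theorem. This gives $p_\delta(f_\delta)\to0$, a contradiction.

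Finally take $z=-iy$ with $y>0$, $f=g+iyv$ and $u(t):=e^{itT_\delta}f$. Then
\[
i(T_\delta+iy)^{-1}f=\int_0^\infty e^{-yt'}u(t')\,dt',\qquad
2\delta\int_0^t\|\nabla u(t')\|^2dt'=\|f\|^2-\|u(t)\|^2 .
\]
By the Cauchy--Schwarz inequality, for each $t>0$,
\[
2y\,p_\delta(f)^2\le2\delta\int_0^\infty e^{-yt'}\|\nabla u(t')\|^2dt'\le\|f\|^2-\|u(t)\|^2+e^{-yt}\|f\|^2 .
\]
Consequently
\[
\liminf\big(\|f\|^2-\|u(t)\|^2\big)\ge2yc_0^2-e^{-yt}\big(\|g\|+y\|v\|\big)^2,
\]
which is positive for large $y$. The semigroups are contractive, so the inequality $\limsup\|e^{itT_\delta}f\|<\|f\|$ is an open condition on $f$. It therefore holds for some $f\in C_c^\infty(\Omega\setminus\Sigma)$. \qed

\appendix
\section{Proof of Lemma~\ref{poly}}\label{app}

Note that $\sqrt{32}\le K_{J+1}/K_J\le8$. Put $F_0:=K_0$ and $F_1:=K_1\zeta^4$. For $J\ge1$ define
\[
x_J:=\zeta^{d_J},\qquad y_J:=x_J-F_J/K_J,\qquad F_{J+1}:=F_{J-1}+K_{J+1}\big(x_J^4-y_J^4\big).
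\]
Since $x_J^4-y_J^4$ is divisible by $x_J-y_J=F_J/K_J$, we have $F_{J+1}=b_JF_J+F_{J-1}$ with a polynomial $b_J$. Put $G_0:=0$, $G_1:=1/K_0$ and $G_{J+1}:=b_JG_J+G_{J-1}$. Then (i) follows by induction.

We have $y_1=0$ and $y_{J+1}=y_J^4-F_{J-1}/K_{J+1}$. By induction, $\deg y_J<d_J$ and $|y_J|\le\frac1{16}$ for $|\zeta|\le1$, because $16^{-4}+\frac{17}{16}\cdot\frac1{32}<\frac1{16}$. By the maximum principle, $|y_J/x_J|\le\frac1{16}$ for $|\zeta|\ge1$. This proves (ii). It also shows that $|F_J|\le\frac{17}{16}K_J$ in the disc.

Fix $i\ge1$ and let $|\zeta|\le r_i:=e^{-1/d_i}$. We claim that $|F_J(\zeta)|\le2K_i$ for all $J$. This is known for $J\le i$. Suppose it holds up to some $J\ge i$, and let $i\le j\le J$. Since $K_j|x_j|\le8^{j-i}e^{-4^{j-i}}K_i\le K_i$, we have $|y_j|\le3K_i/K_j$. Using also $|y_j|\le\frac1{16}$, we get
\[
K_{j+1}|y_j|^4\le\frac{8K_j}{256}\cdot\frac{9K_i^2}{K_j^2}\le\frac9{32}\,5^{i-j}K_i .
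\]
Therefore
\[
\sum_{j=i}^J|F_{j+1}-F_{j-1}|\le K_i\sum_{k\ge1}8^ke^{-4^k}+\frac9{32}\cdot\frac54K_i<0.6\,K_i .
\]
It follows that $|F_{J+1}|\le\big(\frac{17}{16}+0.6\big)K_i<2K_i$, which proves the claim. The same estimate shows that $(F_{2J})$ and $(F_{2J+1})$ converge at each point of the open disc.

For holomorphic $F$, the squared norms $\|F\|^2_{-1/2}$ and $\|F\|^2_{-3/2}$ are equivalent to the integrals over the disc of $|F|^2$ and of $(1-|\zeta|)^2|F|^2$, respectively. Put $r_0:=0$. The annulus $r_{i-1}\le|\zeta|\le r_i$ has area at most $C/d_i$. On it, $1-|\zeta|\le C/d_i$ and $|F_J|\le2K_{\min(i,J)}$. The numbers $K_i^2/d_i$ grow geometrically, so $\|F_J\|^2_{-1/2}\le CK_J^2/d_J$. Finally $\sum K_i^2/d_i^3=\sum1/a_i<\infty$, and dominated convergence gives the convergence in $H^{-3/2}$. \qed

\end{document}
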